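\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Ol}{\mathcal O}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Closed Range and Hidden Points]{Closed Range for $\dbar$ and $\dbar_b$ on Domains without Hidden Pseudoconvex Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strictly pseudoconvex boundary point of a smoothly bounded domain $\Omega\subset\C^n$ is \emph{hidden} if all holomorphic functions on $\Omega$ extend past it. Suppose that the envelope of holomorphy of $\Omega$ is smoothly bounded, or that $\Omega$ is nearly circular. We prove (i) that $\dbar$ has closed range on $C^\infty(\overline\Omega)$ if and only if there are no hidden points and (ii) that, for connected $\p\Omega$, $\dbar_b$ has closed range on $C^\infty(\p\Omega)$ if and only if there are neither hidden nor strictly pseudoconcave points. Examples show that these conditions allow domains which are not weakly $Z(1)$, including domains with connected boundary and infinite dimensional first cohomology.
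\end{abstract}
\maketitle

\section{Introduction}
This article is concerned with geometric conditions that are both necessary and sufficient for $\dbar$ and $\dbar_b$, acting on functions, to have closed range. In \cite{HaRa15}, Harrington and Raich introduce a sufficient condition for closed range on domains that need not be pseudoconvex. Like the conditions that preceded it, theirs is an inequality for the Levi form. We show that for two large classes of domains, closed range on functions is decided instead by the position of the strictly pseudoconvex points in the envelope of holomorphy.

Let $\Omega\subset\C^n$, $n\geq2$, be a bounded domain with smooth boundary. Write $\norm{\cdot}_k$ for the norm of $C^k(\overline\Omega)$ and put $A^\infty(\Omega)=\Ol(\Omega)\cap C^\infty(\overline\Omega)$. Closed range means that a function which almost satisfies the Cauchy-Riemann equations is near a holomorphic function. We will use a strong form of this property,
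\begin{equation}\label{eq:strong}
 \inf_{h\in A^\infty(\Omega)}\norm{u-h}_k\leq C_k\norm{\dbar u}_{k+\ell}\quad\text{for all }k\geq0,
\end{equation}
and a weak one,
\begin{equation}\label{eq:weak}
 \inf_{h\in\Ol(\Omega)}\norm{u-h}_{L^2(\Omega)}\leq C\norm{\dbar u}_{\ell}.
\end{equation}
Both are required for some fixed $\ell$ and all $u\in C^\infty(\overline\Omega)$.

On pseudoconvex domains, closed range is due to H\"ormander \cite{Hor65} in $L^2$ and to Kohn \cite{Koh73} in $C^\infty(\overline\Omega)$. It persists on the annulus between two pseudoconvex domains (see \cite{Sha85a} and \cite{Hor04}). Condition $Z(q)$, $(q-1)$-pseudoconvexity \cite{Zam08}, and weak $Z(q)$ \cite{HaRa15} give solvability for $(0,q)$-forms, but for $q=1$ each of them forces the outer boundary to be pseudoconvex. In $\C^2$ this cannot be avoided: by results of Trapani \cite{Tra86} and Laurent-Thi\'ebaut and Shaw \cite{LaSh13}, a domain with connected complement on which the range is closed must be pseudoconvex. In higher dimensions, annuli have been characterized by using all degrees at once \cite{FLS17}. For $\dbar$ on functions alone, the relevant notion turns out to be the following.

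\begin{defn}
Let $S(\Omega)$ be the set of strictly pseudoconvex boundary points of $\Omega$. A point $p\in S(\Omega)$ is \emph{hidden} if every $h\in\Ol(\Omega)$ extends holomorphically to a neighborhood of $p$.
\end{defn}

The absence of hidden points is a complex analogue of the two-piece property \cite{Ban71}, which places every strictly convex point of a hypersurface on the boundary of its convex hull. The familiar peak function argument shows that a hidden point rules out \eqref{eq:weak}. Our main result goes in the other direction. Since envelopes need not be schlicht, we state it for Riemann domains.

\begin{thm}\label{thm:main1}
Let $\Omega\subset D$ be relatively compact domains with smooth boundaries in $\C^n$, or in a Riemann domain over $\C^n$. If $D$ is pseudoconvex and $S(\Omega)=S(D)$, then \eqref{eq:strong} holds with $\ell=4n+4$.
\end{thm}

The removed set $D\setminus\Omega$ may reach $\p D$, and the Levi form of $\p\Omega$ may change both rank and signature along a boundary component. The proof rests on two facts. First, the hypothesis forces the Levi form of $\p D$ to have rank at most $n-3$ off $\p\Omega$. Second, the estimate of Donnelly and Fefferman \cite{DoFe83} for $(0,1)$-forms on $D$ tolerates the weight $\delta^a$ for every $a<n-1$, where $\delta$ is the distance to $\p D$. When $n-2<a<n-1$, this weight imposes a Dirichlet condition on $S(D)$ and no condition where the rank is at most $n-3$. These are the boundary conditions needed to extend almost holomorphic functions from $\Omega$ to $D$.

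A second method needs no information on the envelope. Let $\rho$ be a defining function for $\Omega$ and $X=\sum z_j\p/\p z_j$. We call $\Omega$ \emph{nearly circular} if
\[
 \re X\rho>0\text{ on }\p\Omega\qquad\text{and}\qquad|\arg X\rho|<\frac{\pi}{2n}\text{ on }\overline{S(\Omega)}.
\]
This includes all circular domains with smooth Minkowski functional and all domains that are $C^1$-close to one of them, so it places no local restriction on the Levi form. Let
\[
 \mu=\frac1{(2\pi i)^n}\,\frac{\p\rho\wedge(\dbar\p\rho)^{n-1}}{(X\rho)^n}
\]
be the Cauchy-Leray form, whose integral over $\p\Omega$ is $1$.

\begin{thm}\label{thm:main2}
Let $\Omega\subset\C^n$ be a bounded domain with smooth boundary. Assume that
\begin{enumerate}
\item[(a)] the envelope of holomorphy of $\Omega$ is a relatively compact domain with smooth boundary in a Riemann domain over $\C^n$, or
\item[(b)] $\Omega$ is nearly circular.
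\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item $\Omega$ has no hidden points.
\item $\dbar:C^\infty(\overline\Omega)\to C^\infty_{(0,1)}(\overline\Omega)$ has closed range.
\item Estimate \eqref{eq:strong} holds.
\item Estimate \eqref{eq:weak} holds.
\end{enumerate}
In case \textup{(b)} we always have $\re\int_{S(\Omega)}\mu\geq1$, and these are also equivalent to:
\begin{enumerate}
\item[(5)] $\re\int_{S(\Omega)}\mu=1$.
\item[(6)] Every $\dbar$-closed $f\in C^\infty_{(0,1)}(\overline\Omega)$ equals $\dbar u$ for some $u\in C^\infty(\overline\Omega)$.
\end{enumerate}
\end{thm}

The inequality for $\mu$ resembles that of Chern and Lashof \cite{ChLa57}. For circular domains, its defect is the quantity that counts exponentially small nonzero eigenvalues of the Kodaira Laplacian in Berman's work \cite{Ber11}. Our proof in case (b) combines Berman's theorem on plurisubharmonic envelopes \cite{Ber09} with a case of Bott's residue formula \cite{Bot67}.

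On pseudoconvex boundaries, $\dbar_b$ has closed range by \cite{Sha85b}, \cite{BoSh86}, and \cite{Koh86}. Without pseudoconvexity we obtain the following.

\begin{thm}\label{thm:main3}
Let $\Omega$ satisfy \textup{(a)} or \textup{(b)}, and let $\p\Omega$ be connected. Then $\dbar_b$ has closed range on $C^\infty(\p\Omega)$ if and only if $\Omega$ has no hidden points and the Levi form is nowhere negative definite.
\end{thm}

By duality, the same conditions characterize closed range for currents in the top degree. Two questions are left open. We do not know whether the absence of hidden points suffices when both (a) and (b) fail. Also, our estimates lose derivatives, so for closed range in $L^2$ we prove only that the condition is necessary.

\section{Basic Properties and Notation}
For a domain $G$, let $\delta_G$ be the distance to $\p G$. Coordinates, distances, and small balls on a Riemann domain are pulled back from $\C^n$. We put $d^c=\frac i{4\pi}(\dbar-\p)$. Constants $c,C>0$ may change from line to line. For $w$ smooth on $B=B(z,\tau)$, the Bochner-Martinelli formula gives the interior estimate
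\begin{equation}\label{eq:interior}
 \tau^k|\nabla^kw(z)|\leq C_k\Big(\frac1{|B|}\int_B|w|+\sum_{j\leq k}\tau^{j+1}\sup_B|\nabla^j\dbar w|\Big).
\end{equation}
We use Kohn's theorem in this form (\cite{Koh73}; see also Chapter 5 of \cite{Str10}). If $D$ is a pseudoconvex domain as in Theorem \ref{thm:main1} and $s\geq0$ is an integer, then each $\dbar$-closed $(0,1)$-form $f\in W^s(D)$ is $\dbar y$ with $\norm y_{W^s}\leq C_s\norm f_{W^s}$, and $A^\infty(D)$ is dense in $\Ol(D)\cap W^s(D)$.

At $p\in S(G)$, the Levi polynomial of a strictly plurisubharmonic local defining function is a holomorphic polynomial $Q$ with $Q(p)=0$ and $\re Q\leq-c|z-p|^2$ on $\overline G$ near $p$. If $\chi$ is a cutoff with small support that equals $1$ near $p$, then
\begin{equation}\label{eq:peak}
 u_k=\chi e^{kQ}\quad\text{satisfies}\quad\norm{\dbar u_k}_{C^\ell(\overline G)}\leq C_\ell e^{-ck}.
\end{equation}

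\begin{prop}\label{prop:necessary}
Let $\Omega$ be any smoothly bounded domain. Closed range of $\dbar$ on $C^\infty(\overline\Omega)$ or on $L^2(\Omega)$ implies \eqref{eq:weak}, and \eqref{eq:weak} implies that there are no hidden points.
\end{prop}
\begin{proof}
The first assertion is the open mapping theorem. For $p\in S(\Omega)$, \eqref{eq:weak} and \eqref{eq:peak} give $h_k\in\Ol(\Omega)$ with $\norm{h_k-u_k}_{L^2}\leq Ce^{-ck}$. The holomorphic function $\sum k^nh_k$ differs by an element of $L^2(\Omega)$ from $\chi\sum k^ne^{kQ}$. Near $p$ the latter is comparable in modulus to $|Q|^{-n-1}$, which is not square integrable. Hence $p$ is not hidden.
\end{proof}

We next locate the weighted maximum of an almost holomorphic function.

\begin{lem}\label{lem:max}
Let $G$ be smoothly bounded and $L,d_0>0$. There is a constant $C$ with the following property. Let $m>0$ be smooth on $(0,\infty)$ with $0<sm'(s)\leq Lm(s)$. Let $w\in C^\infty(G)$ satisfy $|\dbar w|+|\nabla\dbar w|\leq\eps$, and suppose that $m(\delta_G)w\to0$ at $\p G$. Then there is $z\in G$ such that, with $d=\delta_G(z)$,
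\begin{equation}\label{eq:max}
 \sup_Gm(\delta_G)|w|\leq Cm(d)|w(z)|,
\end{equation}
and either $|w(z)|\leq C\eps/d$, or $d\leq d_0$ and all Levi eigenvalues are at least $d$ on $\p G\cap B(z,5d)$.
\end{lem}
\begin{proof}
Assume $w\not\equiv0$. Let $\rho$ define $G$, and let $z$ maximize $\log|w|+\log m(-\rho)+t|z|^2$, where $t$ will depend only on $G$, $L$, and $d_0$. This gives \eqref{eq:max}, and then $|\nabla w(z)|\leq C|w(z)|/d+C\eps$ by \eqref{eq:interior}. Since
\[
 \ddbar\log w=w^{-1}\ddbar w-w^{-2}\p w\wedge\dbar w,
\]
the complex Hessian of $\log|w|$ at $z$ has norm at most $1$ unless $|w(z)|\leq C\eps/d$. When it has norm at most $1$, the second derivative test shows that the complex Hessian of $\rho$ is at least $(t-1)|\rho(z)|/L$ on $\ker\p\rho(z)$. For large $t$ this implies the second alternative.
\end{proof}

From here to the end of Section \ref{sec:boundary}, $\Omega$ and $D$ are as in Theorem \ref{thm:main1}. Their boundaries are tangent wherever they meet. Consequently there is $d_0>0$ such that
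\begin{equation}\label{eq:normal}
 \begin{gathered}
 \text{if $z\in D$, $\delta_D(z)\leq d_0$, and the point of $\p D$ nearest to $z$}\\
 \text{lies in $\p\Omega$, then $z\in\Omega$ and $\delta_\Omega(z)=\delta_D(z)$.}
 \end{gathered}
\end{equation}

\begin{cor}\label{cor:max}
If $h\in\Ol(D)$, $\delta_D^Lh\to0$ at $\p D$, and $0\leq j<L$, then
\[
 \sup_D\delta_D^j|h|\leq C_L\sup_\Omega\delta_\Omega^j|h|.
\]
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:max} on $D$ with $\eps=0$ and $m(s)=s^L(s+\tau)^{j-L}\leq s^j$. If $h\not\equiv0$, the boundary point nearest to $z$ lies in $S(D)\subset\p\Omega$. Use \eqref{eq:normal} and let $\tau\to0$.
\end{proof}

The geometric content of our hypothesis is the following.

\begin{prop}\label{prop:rank}
The Levi form of $\p D$ has rank at most $n-3$ on $\Sigma=\p D\setminus\p\Omega$. In particular, $\Sigma$ is empty if $n=2$.
\end{prop}
\begin{proof}
Let $r$ be the signed distance to $\p D$, negative in $D$, let $\mathcal L$ be its Levi form, and put $F=\p D\cap\p\Omega$. Since $S(D)\subset F$, the form $\mathcal L$ is degenerate on $\overline\Sigma$.

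We begin with a substitute for the Hopf lemma. Suppose that $\mathcal L$ has rank $n-2$ at $x\in F$, with null vector $Z\in T^{1,0}_x(\p D)$. Let $g$ be a smooth real function such that $g|_F$ has a local maximum at $x$. We claim that $Zg=0$.

Suppose not, and normalize $g(x)=0$. Replace $g$ by $g+Ag^2-|z-x|^2$, and work in a small closed ball $B$ about $x$. Then $|g|\leq1$ on $B$, $g<0$ on $(F\cap B)\setminus\{x\}$, and $|dg|$ is bounded independently of $A$, while the complex Hessian of $g$ in the direction $Z$ is as large as we please. For small $\eps>0$, let $y$ maximize $r+\eps g$ on $\overline\Omega\cap B$. The maximum is positive, because $r+\eps g$ vanishes at $x$ and has a nonzero derivative along $\p\Omega$ there. By compactness, $r+\eps g<0$ on $\overline\Omega\cap\p B$. Also, $r+\eps g$ has no critical points and is nonpositive on $F\cap B$. Hence $y$ is interior to $B$, $y\in\p\Omega\setminus\p D$, and $|r(y)|\leq\eps$.

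Let $y'\in\p D$ be nearest to $y$. Let $v\in\ker\p(r+\eps g)(y)$ be a unit vector, and let $v'$ be its projection to $T^{1,0}_{y'}(\p D)$. Then $|v-v'|\leq C\eps$, so the complex Hessian of $r+\eps g$ at $y$ in the direction $v$ is at least
\[
 \mathcal L_{y'}(v',v')+\eps\,\ddbar g(y)(v',\bar v')-C\eps-C_A\eps^2,
\]
with $C$ independent of $A$. Now $\mathcal L_{y'}\geq0$, its first eigenvector is close to $Z$, and its other eigenvalues are bounded below. Thus this expression is positive if we take $A$ large, then $B$ small, then $\eps$ small. So $\Omega$ lies locally inside a strictly pseudoconvex hypersurface through $y$. This gives $y\in S(\Omega)\setminus\p D$, a contradiction. The claim follows.

On $\p D$, put $\eta=d^cr$ and $T=\eta\wedge(d\eta)^{n-2}$. At a point of $\overline\Sigma$, let $e$ be a real unit vector in the null space of $\mathcal L$. For every $2$-form $\xi$ we have
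\begin{equation}\label{eq:T}
 \xi\wedge T=\kappa\,\xi(e,Je)\,dS,
\end{equation}
where $\kappa\geq0$ is a positive constant times the product of the $n-2$ largest Levi eigenvalues. Moreover, $d\eta$ is the sum of a form of rank at most $2n-4$ and a multiple of $\eta$. Hence $dT=(d\eta)^{n-1}=\lambda\wedge T$ on $\overline\Sigma$, for a bounded $1$-form $\lambda$.

Let $\varphi=|z|^2$, and define a smooth vector field $Y$ on $\p D$ by $\iota_YdS=e^{t\varphi}d^c\varphi\wedge T$. If $g|_F$ has a local maximum at $x$, then $Yg(x)=0$. This is trivial if $x\notin\overline\Sigma$, and otherwise it follows from \eqref{eq:T} and the claim. By Bony's theorem \cite{Bon69}, a closed set with this property is invariant under the flow of $Y$. Therefore $\Sigma$ is invariant, and differentiating its volume along the flow gives
\[
 0=\int_\Sigma d(\iota_YdS)=\int_\Sigma e^{t\varphi}\big(dd^c\varphi+t\,d\varphi\wedge d^c\varphi-d^c\varphi\wedge\lambda\big)(e,Je)\,\kappa\,dS.
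\]
For large $t$, the Schwarz inequality shows that the coefficient of $\kappa$ is positive. Hence $\kappa=0$ on $\Sigma$.
\end{proof}

\section{The Basic Estimate}
Let $-\delta$ be a defining function for $D$ with $\delta=\delta_D$ near $\p D$. Put $\phi=-\log\delta$, $\omega_0=i\ddbar|z|^2$, and $a=n-\frac32$. Choose $\theta<1$ with $a<\theta(n-1)$. Near $\p D$, let $\mathcal L\geq0$ denote the Levi form at the nearest boundary point, extended by zero on the complex normal. The complex Hessian of $-\delta$ in the direction $v$ is then $\mathcal L(v,v)+O(\delta|v|^2+|v||\p\delta(v)|)$. Hence, for large $A$, the form $\omega=i\ddbar(\phi+A|z|^2)$ satisfies
\begin{equation}\label{eq:metric}
 \omega\geq\omega_0+\theta\,i\p\phi\wedge\dbar\phi\ \text{ on }D,\qquad
 \omega\approx\omega_0+\frac{\mathcal L}\delta+\frac{i\p\delta\wedge\dbar\delta}{\delta^2}\ \text{ near }\p D.
\end{equation}
In particular, $\omega$ is a complete K\"ahler metric. For functions and forms on $D$, define
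\[
 \norm\alpha_*^2=\int_D|\alpha|_\omega^2\,\delta^ae^{aA|z|^2}\omega^n.
\]
The next lemma is a weighted Donnelly-Fefferman estimate. We prove it by changing weights, in the manner of Berndtsson and Charpentier \cite{BeCh00}.

\begin{lem}\label{lem:DF}
Every $(0,1)$-form $\alpha$ on $D$ with $\norm\alpha_*+\norm{\dbar\alpha}_*<\infty$ can be written as $\alpha=\dbar\beta+\gamma$, where $\norm\beta_*<\infty$ and $\norm\gamma_*\leq C\norm{\dbar\alpha}_*$.
\end{lem}
\begin{proof}
For the weight $e^{a(\phi+A|z|^2)}$, whose curvature is $-a\omega$, the Bochner-Kodaira-Nakano identity gives $(n-1)a\norm{\alpha'}^2\leq\norm{\dbar\alpha'}^2+\norm{\dbar^*\alpha'}^2$ for smooth compactly supported $(0,1)$-forms. Substitute $\alpha'=e^{-a\phi}\alpha$. If $\dbar^*$ now denotes the adjoint for $\norm\cdot_*$ and $E=\dbar\phi\wedge\cdot$, we obtain
\[
 (n-1)a\norm\alpha_*^2\leq\norm{\dbar\alpha-aE\alpha}_*^2+\norm{\dbar^*\alpha-aE^*\alpha}_*^2.
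\]
Since $|E\alpha|^2+|E^*\alpha|^2=|\dbar\phi|^2|\alpha|^2\leq\theta^{-1}|\alpha|^2$, it follows that
\[
 \Big(\sqrt{(n-1)a}-a/\sqrt\theta\Big)\norm\alpha_*\leq\big(\norm{\dbar\alpha}_*^2+\norm{\dbar^*\alpha}_*^2\big)^{1/2}.
\]
The constant on the left is positive. By completeness, the estimate holds on $\mathrm{Dom}(\dbar)\cap\mathrm{Dom}(\dbar^*)$. Hence closed $(0,1)$-forms of finite norm have primitives of finite norm, and we take $\gamma$ to be the component of $\alpha$ orthogonal to $\ker\dbar$.
\end{proof}

\begin{prop}\label{prop:basic}
If $u\in C^\infty(\overline\Omega)$ and $\norm{\dbar u}_1<\eps$, then there is $h\in\Ol(D)$ such that $\delta^{2n}h\to0$ at $\p D$ and
\[
 |u-h|\leq C\eps\,\delta_\Omega^{-2n}\quad\text{on }\Omega.
\]
\end{prop}
\begin{proof}
Extend $u$ to $u_0\in C^\infty(\overline D)$. Separately, extend $\dbar u$ to a smooth form $f_0$ with $\norm{f_0}_{C^1(\overline D)}\leq C\eps$. The form $\alpha=\dbar u_0-f_0$ vanishes on $\overline\Omega$, and $\dbar\alpha=-\dbar f_0$. By \eqref{eq:metric}, $\omega_0^2\wedge\omega^{n-2}\leq C\delta^{1-n}\omega_0^n$, so
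\[
 \norm{\dbar\alpha}_*^2\leq C\eps^2\int_D\delta^a\omega_0^2\wedge\omega^{n-2}\leq C\eps^2\int_D\delta^{-1/2}\omega_0^n\leq C\eps^2.
\]
At points of $D\setminus\Omega$ near $\p D$, the rank of $\mathcal L$ is at most $n-3$ by \eqref{eq:normal} and Proposition \ref{prop:rank}. Thus $\omega_0\wedge\omega^{n-1}\leq C\delta^{1-n}\omega_0^n$ wherever $\alpha\neq0$, and so $\norm\alpha_*<\infty$. No bound for this norm will be needed.

Take $\beta$ and $\gamma$ from Lemma \ref{lem:DF}. Then $\norm\gamma_*\leq C\eps$,
\[
 \dbar(u_0-\beta)=f_0+\gamma\ \text{ on }D,\qquad\text{and}\qquad\dbar\beta=-\gamma\ \text{ on }\Omega.
\]
Unmarked norms and integrals are now Euclidean. Since $\omega\geq\omega_0$, we have $\int|\gamma|^2\delta^a\leq C\eps^2$ and $\int|\beta|^2\delta^a<\infty$. H\"ormander's theorem \cite{Hor65}, with the weight function $a(\phi+A|z|^2)$, gives $y$ with $\dbar y=f_0+\gamma$ and $\int|y|^2\delta^a\leq C\eps^2$. Then $h=u_0-\beta-y$ is holomorphic and $\int|h|^2\delta^a<\infty$, so $h=O(\delta^{-n-a/2})=o(\delta^{-2n})$.

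Apply Lemma \ref{lem:max} on $\Omega$ to $w=u-h=\beta+y$, with $m(s)=s^{2n}$. Let $z$ and $d$ be as in that lemma, and put $W=|w(z)|$ and $R=\eps d^{-2n}$. We must show that $W\leq CR$, and we may assume the second alternative. Then $\p\Omega\cap B(z,5d)\subset S(\Omega)\subset\p D$. If $d_0$ was chosen small, $\Omega$ and $D$ therefore coincide in $B(z,5d)$. Let $B=B(z,2d)$. On $B\cap D$, \eqref{eq:metric} gives
\[
 \omega^n\geq c\,d^{n-1}\delta^{-n-1}\omega_0^n\qquad\text{and}\qquad|\gamma|_\omega^2\geq c\,\delta^2|\gamma|^2.
\]
As $a<n-1$, we conclude that $\norm\gamma_{L^2(B\cap D)}\leq Cd^{(1-n)/2}\eps$ and $\beta/\delta\in L^2(B\cap D)$. The latter allows us to cut $\beta$ off near $\p D$ with an error tending to zero. Hence $\dbar\beta=-\gamma$ holds on all of $B$ when both sides are extended by zero. Solving this equation on $B$, we write $\beta=g+y_1$, where $g\in\Ol(B)$ and $\norm{y_1}_{L^2(B)}\leq Cd^{(1-n)/2}\eps$.

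The mean of $|y_1|$ over $B$ and the mean of $(\delta/d)^{2n}|y|$ over $B\cap D$ are at most $CR$. This has three consequences. Since $g=-y_1$ on $B\setminus D$, the mean of $|g|$ over $B\setminus D$ is at most $CR$. Since $g=w-y-y_1$ on $B\cap D$, \eqref{eq:max} shows that the mean of $(\delta/d)^{2n}|g|$ over $B\cap D$ is at most $C(W+R)$. Finally, \eqref{eq:interior} applied to $w-g$ on $B(z,d/2)$ gives $|w(z)-g(z)|\leq CR$.

Let $\vartheta=|B\setminus D|/|B|\geq c$. Since $\log|g|$ is subharmonic and $\log(\delta/d)$ has bounded mean on $B\cap D$, Jensen's inequality yields
\[
 W\leq|g(z)|+CR\leq CR^\vartheta(W+R)^{1-\vartheta}+CR.
\]
Therefore $W\leq CR$.
\end{proof}

\section{Estimates up to the Boundary}\label{sec:boundary}
The loss in Proposition \ref{prop:basic} is the same for $u$ and for all its derivatives. We use this to transfer the question of boundary regularity to $D$.

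\begin{prop}\label{prop:smooth}
For every $k\geq0$ and $u\in C^\infty(\overline\Omega)$,
\[
 \inf_{h\in A^\infty(D)}\norm{u-h}_k\leq C_k\norm{\dbar u}_{k+4n+4}.
\]
\end{prop}
\begin{proof}
Put $s=k+2n+2$ and $m=s+2n+1$, and let $\eps>\norm{\dbar u}_{m+1}$. For $|I|\leq m$, let $g_I\in\Ol(D)$ be the function that Proposition \ref{prop:basic} assigns to $\p^Iu=\p^{|I|}u/\p z^I$. Set $u'=u-g_0$ and $h_I=g_I-\p^Ig_0$. Then $h_0=0$ and
\begin{equation}\label{eq:jet1}
 |\p^Iu'-h_I|\leq C\eps\,\delta_\Omega^{-2n}\quad\text{on }\Omega.
\end{equation}
For $|I|,|J|\leq m$, the holomorphic function $\p^Ih_J-\p^Jh_I$ equals $\p^I(h_J-\p^Ju')-\p^J(h_I-\p^Iu')$ on $\Omega$. Average it against a radial mollifier of radius $\delta_\Omega/2$, integrate by parts, and apply Corollary \ref{cor:max}. This gives
\begin{equation}\label{eq:jet2}
 |\p^Ih_J-\p^Jh_I|\leq C\eps\,\delta^{-2n-m}\quad\text{on }D.
\end{equation}
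Taking $J=0$, we see that each $h_I$ is $O(\eps)$ on compact subsets of $D$.

Cover $\overline D$ by finitely many small balls $U_j$, with constant vectors $\nu_j$ such that $z+t\nu_j\in D$ and $\delta(z+t\nu_j)\geq c(\delta(z)+t)$ for $z\in U_j\cap D$ and $0\leq t\leq1$. Define holomorphic functions on $U_j\cap D$ by
\[
 w_j(z)=\frac{(-1)^m}{(m-1)!}\int_0^1t^{m-1}\sum_{|J|=m}\frac{m!}{J!}\,\nu_j^J\,h_J(z+t\nu_j)\,dt.
\]
Apply $\p^I$ and replace $\p^Ih_J$ by $\p^Jh_I$. By \eqref{eq:jet2}, the error is at most
\[
 C\eps\int_0^1t^{m-1}(\delta+t)^{-2n-m}\,dt\leq C\eps\,\delta^{-2n}.
\]
What remains is the integral remainder in Taylor's formula for $h_I(z)$ about the point $z+\nu_j$, which lies in a fixed compact subset of $D$. Hence
\begin{equation}\label{eq:jet3}
 |\p^Iw_j-h_I|\leq C\eps\,\delta^{-2n}\quad\text{on }U_j\cap D,\text{ for }|I|\leq m.
\end{equation}

Let $w=\sum\chi_jw_j$ for a subordinate partition of unity. On $U_i\cap D$ we have $\dbar w=\sum_j(w_j-w_i)\dbar\chi_j$. By \eqref{eq:jet3}, all derivatives of $\dbar w$ up to order $m$ are $O(\eps\delta^{-2n})$. By \eqref{eq:jet1}, \eqref{eq:jet3}, and the bound on $\dbar u'=\dbar u$, all derivatives of $u'-w$ up to order $m$ are $O(\eps\delta_\Omega^{-2n})$. Integrating $2n+1$ times along the normals, we obtain
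\[
 \norm{\dbar w}_{C^s(\overline D)}+\norm{u'-w}_s\leq C\eps.
\]
Kohn's theorem gives $y$ with $\dbar y=\dbar w$ and $\norm y_{W^s(D)}\leq C\eps$. The function $h=g_0+w-y$ is holomorphic on $D$ and grows at most like a power of $1/\delta$. By Sobolev embedding, $\norm{u-h}_{k+n+1}\leq C\eps$. In particular, the derivatives of $h$ up to order $k+n+1$ are bounded on $\Omega$, and hence on $D$ by Corollary \ref{cor:max}. Thus $h\in W^{k+n+1}(D)$, so $h$ is a limit in $C^k(\overline D)$ of elements of $A^\infty(D)$.
\end{proof}

\section{Nearly Circular Domains}
In this section $\Omega$ is nearly circular, $K=\overline\Omega$, and $S=S(\Omega)$. Let $\widehat K$ be the polynomial hull of $K$, and let $D$ be its interior. This is pseudoconvex, but we assume nothing about its boundary. The radial field remains transverse to $\p\Omega$ when its center is moved slightly. So there is a ball $B$ centered at $0$ such that $\Omega$ is star-shaped about each point of $4B$. Since homotheties commute with taking hulls,
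\begin{equation}\label{eq:cone}
 (1-\tau)K+4\tau B\subset\Omega\quad\text{and}\quad(1-\tau)\widehat K+4\tau B\subset D\quad\text{for }0<\tau\leq1.
\end{equation}
Define $\rho$ by $\rho(e^{\tau/2}\zeta)=\tau$ for $\zeta\in\p\Omega$. Then $\re X\rho=1$, and $X\rho$ and $d^c\rho$ are invariant under dilations. We have $\mu=(X\rho)^{-n}\sigma$, where $\sigma=d^c\rho\wedge(dd^c\rho)^{n-1}$ is a positive measure on $S$. Fix $\vartheta>0$ and $N>n$ such that $|\arg X\rho|\leq\vartheta$ on $S$ and $N\vartheta<\pi/2$. Put
\[
 H(t)=(1+t)^{-N},\qquad c_N=n\int_0^\infty H(t)t^{n-1}dt.
\]

Call a real $v\in C^\infty(K)$ \emph{small} if $\norm v_2\leq c_0$. Here $c_0$ is chosen so that $v$ has a compactly supported extension with $|v|,|Xv|,|dd^cv|\leq\frac12$ and $|\arg(1+Xv)|\leq\vartheta$. For small $v$,
\begin{equation}\label{eq:positive}
 \re H(Xv+sX\rho)\geq c(1+s)^{-N}\quad\text{on }S,\text{ for }s\geq0.
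\end{equation}
Fix a smooth $b$ with $b=0$ on $(-\infty,0]$, $b''>0$ on $(0,\infty)$, and $b''(t)\geq e^t$ for $t\geq1$. For integers $k\geq1$, put
\[
 \varphi_k=v+k^{-1}b(k\rho).
\]
Let $\psi_k$ be the upper envelope of the plurisubharmonic functions $\psi\leq\varphi_k$ on $\C^n$ with $\psi\leq k\log(1+|z|^2)+O(1)$. We use the coordinates $(\zeta,s)\in\p\Omega\times(0,\infty)$ on $\C^n\setminus K$, where $z=e^{\rho/2}\zeta$ and $s=b'(k\rho)$. Let $E_k$ be the set of $(\zeta,s)\in S\times(0,\infty)$ at which $\psi_k<\varphi_k$.

The competitors for $\psi_k$ satisfy a uniform logarithmic bound, and $\varphi_k$ grows faster. We may thus change $\varphi_k$ near infinity into a smooth metric on $\Ol(k)\to\mathbb P^n$, without affecting $\psi_k$ or the compact contact set $\{\psi_k=\varphi_k\}$. Berman's theorem \cite[Theorem 1.1]{Ber09} then states that $\psi_k$ is a $C^{1,1}$ metric on $\Ol(k)$ and
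\begin{equation}\label{eq:Berman}
 (dd^c\psi_k)^n=\mathbf 1_{\{\psi_k=\varphi_k\}}(dd^c\varphi_k)^n.
\end{equation}
On the contact set, $d\psi_k=d\varphi_k$ and $dd^c\varphi_k\geq0$.

\begin{lem}\label{lem:mass}
For small $v$, as $k\to\infty$,
\begin{multline*}
 c_N\Big(\int_S(1+Xv)^{n-N}\mu-1\Big)\\=n\int_{E_k}H(Xv+sX\rho)s^{n-1}\,ds\,\sigma+O(\norm{dd^cv}_0)+o(1).
\end{multline*}
Here $Xv$ is evaluated at $\zeta$, and the constant in the $O$-term is independent of $v$.
\end{lem}
\begin{proof}
For a polynomial $P$ and a smooth metric $\psi$ on $\Ol(k)$, the function $X\psi$ is smooth on $\mathbb P^n$ and
\[
 \int P(X\psi)(dd^c\psi)^n=n\int_0^kP(t)t^{n-1}dt.
\]
This is the case of Bott's formula that we need. It is clear for $\psi=k\log(1+|z|^2)$. After integration by parts, the first variation of the left side is
\[
 \int P'(X\psi)\Big(X\dot\psi\,dd^c\psi+\frac{ni}{2\pi}\,\dbar X\psi\wedge\p\dot\psi\Big)\wedge(dd^c\psi)^{n-1}.
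\]
The integrand is $P'(X\psi)\,\iota_X(\p\dot\psi\wedge(dd^c\psi)^n)$, which vanishes for reasons of type. The formula extends to $C^{1,1}$ metrics by approximation. Apply it to $\psi_k$, use \eqref{eq:Berman}, and approximate $H$ by polynomials on compact subsets of $\{\re t>-1\}$. We obtain
\begin{equation}\label{eq:total}
 \int_{\{\psi_k=\varphi_k\}}H(X\varphi_k)(dd^c\varphi_k)^n=c_N+o(1).
\end{equation}

The contribution of $K$ is $O(\norm{dd^cv}_0)$. Outside $K$ we have $X\varphi_k=Xv+sX\rho$, so $|H(X\varphi_k)|\leq C(1+s)^{-N}$. There,
\[
 (dd^c\varphi_k)^n=\Theta^n+n\,ds\wedge d^c\rho\wedge\Theta^{n-1},\qquad\Theta=dd^cv+s\,dd^c\rho.
\]
The term $\Theta^n$ contributes at most $Ck^{-1}\int_0^\infty(1+b'(t))^{n-N}dt=o(1)$. The density of the other term is a multiple of the determinant of $\Theta$ on $\ker\p\rho$. On the contact set this equals the product of the positive parts of the eigenvalues, which is a locally Lipschitz function of $\Theta$, homogeneous of degree $n-1$. Deleting $dd^cv$ from that product leaves the measure $n\mathbf 1_Ss^{n-1}ds\,\sigma$, with an error of density $O(|z|^2|dd^cv(z)|(1+s)^{n-2})$. For fixed $(\zeta,s)$ we have $z\to\zeta$ as $k\to\infty$. By dominated convergence, the left side of \eqref{eq:total} is therefore
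\[
 n\int_{(S\times(0,\infty))\setminus E_k}H(Xv+sX\rho)s^{n-1}\,ds\,\sigma+O(\norm{dd^cv}_0)+o(1).
\]
Finally, $n\int_0^\infty H(Xv+sX\rho)s^{n-1}ds=c_N(1+Xv)^{n-N}(X\rho)^{-n}$.
\end{proof}

\begin{lem}\label{lem:equality}
We have $\re\int_S\mu\geq1$, with equality if $\Omega$ has no hidden points.
\end{lem}
\begin{proof}
The inequality follows from \eqref{eq:positive} and Lemma \ref{lem:mass} with $v=0$.

Let $h\in\Ol(\Omega)$, and let $\nu$ be a measure on $K$ that annihilates polynomials. The function $\tau\mapsto\int h(\tau z)\,d\nu$ is holomorphic near $[0,1)$ and zero near $0$, so it vanishes on $[0,1)$. Thus $h$ is a uniform limit of polynomials on each $\tau K$, and it extends to $D$. If there are no hidden points, it follows that $S\cap D=\emptyset$. By \eqref{eq:cone}, $\widehat K$ and $K$ then coincide near each point of $S$.

It suffices to show that, for $v=0$, any fixed $(\zeta,s)\in S\times(0,\infty)$ lies outside $E_k$ for all large $k$. Let $b'(t)=s$ and $b_k(\tau)=k^{-1}(b(t+k\tau)-b(t))$. After a dilation, our task is to find a plurisubharmonic $\psi$ of logarithmic growth with $\psi(\zeta)=0$ and $\psi\leq b_k(\rho)$ for large $k$. We have
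\[
 b_k\geq-b(t)/k,\qquad b_k(\tau)\geq s\tau+c\min(k\tau^2,|\tau|),\qquad b_k(\tau)\geq ck\tau^2\text{ for }\tau\geq0.
\]
For large $A$, the function $s\rho+A\rho^2$ is strictly plurisubharmonic at $\zeta$. Its Levi polynomial $Q$ satisfies $\re Q\leq s\rho+A\rho^2-c|z-\zeta|^2$ on a small closed ball $U$ about $\zeta$. Hence $\re Q<-\eta$ on $\p U\cap\widehat K$ for some $\eta>0$. Let $\psi'=\max(\re Q,-\eta)$ on $U$ and $\psi'=-\eta$ elsewhere. This is plurisubharmonic on a bounded neighborhood $W$ of $\widehat K$.

By polynomial convexity, there are polynomials $P_j$ such that $V=\max_j\log|P_j|$ is negative on $\widehat K$ and at least a positive constant off a compact subset of $W$. For large $A'$, put $\psi=\max(\psi',A'V)$ on $W$ and $\psi=A'V$ elsewhere. If $U$ is small enough, the three bounds on $b_k$ show that $\re Q|_U$, $-\eta$, and $A'V$ are all at most $b_k(\rho)$ for large $k$.
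\end{proof}

In the case of equality, $v=0$ minimizes a nonnegative quantity. The first variation of that quantity is the key to the next lemma.

\begin{lem}\label{lem:subextension}
Assume $\re\int_S\mu=1$. If $v$ is small and $\norm{dd^cv}_1<\eps$, then there is a continuous plurisubharmonic $\psi$ on $\C^n$ with $\psi\leq v$ on $K$ and $\min_{\overline B}(v-\psi)\leq C\eps^{1/n}$.
\end{lem}
\begin{proof}
Let $w\in C^\infty(K)$ be real. For small real $t$, Lemma \ref{lem:mass} and \eqref{eq:positive} give $\re\int_S(1+tXw)^{n-N}\mu\geq1-C|t|\norm{dd^cw}_0$. Letting $t\to0$ from both sides, we find
\begin{equation}\label{eq:variation}
 \Big|\re\int_SXw\,\mu\Big|\leq C\norm{dd^cw}_0.
\end{equation}
For complex $G\in C^\infty(K)$, let $F(z)=\int_0^1(G(tz)-G(0))\,dt/t$ and $w_G=F+\bar F$. Since $(X+\bar X)F=G-G(0)$ and $\norm{\dbar F}_j\leq\norm{\dbar G}_j$, we have
\begin{equation}\label{eq:primitive}
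 \begin{gathered}
 |Xw_G-G+G(0)|\leq C\norm{\dbar G}_0,\\
 \norm{dd^cw_G}_j\leq C\norm{\dbar G}_{j+1},\qquad\norm{w_G}_2\leq C\norm G_2.
 \end{gathered}
\end{equation}
Take $G=(1+Xv)^{n-N}$, for which $G(0)=1$ and $\norm{\dbar G}_1\leq C\eps$. Then \eqref{eq:variation} gives $\re\int_SG\mu\leq1+C\eps$. Returning to Lemma \ref{lem:mass}, we obtain
\begin{equation}\label{eq:Ek}
 \limsup_{k\to\infty}\int_{E_k}(1+s)^{-N}s^{n-1}\,ds\,\sigma\leq C\eps.
\end{equation}

Let $\lambda=\inf_k\min_{\overline B}(v-\psi_k)$. Since $\psi_k\geq\inf v$, we have $0\leq\lambda\leq1$. Suppose that $(\zeta,s)$ is a contact point with $s=b'(t)\leq1$, and consider
\[
 g(z)=(v-\psi_k)(e^{t/2k}z)+k^{-1}b(t).
\]
This function is nonnegative on $K$. It vanishes at $\zeta$, where $(X+\bar X)g=-2s$. For large $k$, uniformly in $s\leq1$, we have $g\geq\lambda$ on $\frac12\overline B$ and $\Delta g\leq C\eps$ on $\Omega$. On $\Omega\setminus\frac12\overline B$, let $U_1$ be the harmonic measure of the inner sphere, and let $U_2$ solve $\Delta U_2=-1$ with zero boundary values. The minimum principle gives $g\geq\lambda U_1-C\eps U_2$. Comparing radial derivatives at $\zeta$ and using the Hopf lemma for $U_1$, we get $s\geq c\lambda-C\eps$, where we may take $c\leq1$. Thus $E_k\supset S\times(0,c\lambda-C\eps)$ for large $k$, and \eqref{eq:Ek} yields $\lambda^n\leq C\eps$.
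\end{proof}

\begin{prop}\label{prop:circular}
If $\re\int_S\mu=1$, then \eqref{eq:strong} holds, with $h$ ranging over polynomials.
\end{prop}
\begin{proof}
We first prove a H\"older estimate. Suppose that $\norm u_2\leq R$ and $\norm{\dbar u}_2<\eps\leq R$. We claim that, for $0<\tau\leq\frac14$,
\begin{equation}\label{eq:holder}
 \inf_h\sup_{(1-2\tau)K}|u-h|\leq C\tau^{-C}\eps^{1/n}R^{1-1/n}.
\end{equation}
By homogeneity, we may take $R$ to be a constant so small that $v=w_u$ is small. Put $\eta=\eps^{1/n}$. Lemma \ref{lem:subextension} gives $\psi_\pm$ such that $g_\pm=\pm v-\psi_\pm$ is nonnegative on $K$, with $\Delta g_\pm\leq C\eta$ on $\Omega$ and $\min_{\overline B}g_\pm\leq C\eta$.

We use a Harnack chain. Let $G$ be $\Omega$ or $D$, and let $g\geq0$ be continuous on $G$ with $\Delta g\leq C\eta$ and $\min_{\overline B}g\leq C\eta$. For $z\in G$, the mean of $g$ over $B_\tau=(1-\tau)z+\tau B$ is then at most $C\tau^{-C}\eta$. To see this, add a nonnegative quadratic of size $\eta$ to make $g$ superharmonic. By \eqref{eq:cone}, the mean of $g$ over the double of $B_\tau$ is at most $C\inf_{B_\tau}g$. This double contains $B_{\tau'}$ for $(1-c)\tau\leq\tau'\leq\tau$, and we iterate, starting from $B_1=B$.

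This applies to $g_\pm$ on $\Omega$. It also applies to $g_0=-\psi_+-\psi_-$ on $D$. Indeed, $g_0=g_++g_-$ on $K$, so its mean over $B$ is $O(\eta)$, and $g_0\geq0$ on $\widehat K$ because polynomial and plurisubharmonic hulls agree. Let $\chi_\tau$ be a radial mollifier supported in $\tau B$, and put $\psi=\psi_+*\chi_\tau$. Then
\begin{align*}
 0\leq dd^c\psi\leq-dd^c(g_0*\chi_\tau)&=O(\tau^{-C}\eta)\quad\text{on }(1-\tau)D,\\
 \nabla\psi-\nabla v=\nabla(v*\chi_\tau-v)-\nabla(g_+*\chi_\tau)&=O(\tau^{-C}\eta)\quad\text{on }(1-\tau)\Omega.
\end{align*}
In the second line we used $|\Delta\nabla v|\leq C\eps$. The first line bounds $\dbar X\psi$. By H\"ormander's theorem on $(1-\tau)D$ and \eqref{eq:interior}, $X\psi$ is within $O(\tau^{-C}\eta)$ of a holomorphic function on $(1-2\tau)\widehat K$. By the Oka-Weil theorem, we may take that function to be a polynomial. The second line and \eqref{eq:primitive} now give \eqref{eq:holder}.

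We next remove $R$. Let $\eps>\norm{\dbar u}_2$, and for $\frac12\leq r\leq1$ put $e(r)=\eps+\inf_h\sup_{rK}|u-h|$. Given $r'<r$, let $r''$ be their midpoint, and let $h$ nearly attain $e(r)$. By \eqref{eq:interior}, $z\mapsto(u-h)(r''z)$ has $C^2(K)$ norm at most $C(r-r')^{-2}e(r)$. So \eqref{eq:holder} yields
\[
 e(r')\leq C(r-r')^{-C}\eps^{1/n}e(r)^{1-1/n}.
\]
Iterate this along $r_j=1-2^{-j}\tau$. Since $e$ is bounded and $\sum(j+1)(1-1/n)^j<\infty$, there is an integer $A$ such that
\begin{equation}\label{eq:linear}
 \inf_h\sup_{(1-\tau)K}|u-h|\leq C\tau^{-A}\norm{\dbar u}_2\quad\text{for }0<\tau\leq\tfrac12.
\end{equation}

Finally, fix $k$, put $L=k+A+3$, and let $\eps>\norm{\dbar u}_L$. Choose $\chi\in C_0^\infty(1,2)$ with integral $1$ and vanishing moments of orders $1,\dots,L$. Define
\[
 P_ju(z)=\int u(e^{-2^{-j}t}z)\chi(t)\,dt,\qquad u_0=P_0u,\qquad u_j=P_ju-P_{j-1}u.
\]
Then $u=\sum u_j$ in $C^k(K)$, and $u_j$ is smooth on $e^{2^{-j}}K$. Dilations commute with $\dbar$, so Taylor's formula in $t$ gives $|\nabla^i\dbar u_j|\leq C2^{-j(L-i)}\eps$ there, for $i\leq L$. By \eqref{eq:linear}, applied to a dilate of $u_j$, there is a polynomial $h_j$ with $|u_j-h_j|\leq C2^{j(A+2-L)}\eps$ on $e^{2^{-j-1}}K$. By \eqref{eq:interior}, $\norm{u_j-h_j}_k\leq C2^{-j}\eps$. Summing over $j$ proves \eqref{eq:strong} with $\ell=A+3$.
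\end{proof}

\section{Proofs of Main Theorems}
Theorem \ref{thm:main1} is contained in Proposition \ref{prop:smooth}.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Estimate \eqref{eq:strong} says that $\dbar$ is a topological isomorphism from the Fr\'echet space $C^\infty(\overline\Omega)/A^\infty(\Omega)$ onto its range. Hence (3) implies (2). By Proposition \ref{prop:necessary}, (2) implies (4) and (4) implies (1).

Assume (a) and (1), and let $D$ be the envelope, which is pseudoconvex. Since $\p\Omega$ is smooth, the inclusion $\Omega\to D$ extends to an embedding $\overline\Omega\to\overline D$. A point of $S(\Omega)\cap D$ would be hidden, so $S(\Omega)\subset\p D$. Suppose that $p\in S(D)\setminus\overline\Omega$. Kohn's theorem and \eqref{eq:peak} give $h_k\in\Ol(D)$ with $\sup_D|h_k-u_k|\to0$. Then $\sup_\Omega|h_k|\to0$ and $\sup_D|h_k|\to1$. This is impossible, because extension to the envelope preserves the supremum. Hence $S(D)\subset\p\Omega$. The two boundaries therefore coincide near every point of $S(\Omega)\cup S(D)$, so $S(\Omega)=S(D)$. Theorem \ref{thm:main1} gives (3).

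Assume (b). Lemma \ref{lem:equality} gives the inequality and shows that (1) implies (5). By Proposition \ref{prop:circular}, (5) implies (3). Clearly (6) implies (2). For the converse, we show that every $\dbar$-closed $f=\sum f_jd\bar z_j$ lies in the closure of the range. Let $\nu$ be a continuous functional that annihilates the range, and let $f_\tau$ be the pullback of $f$ by $z\mapsto\tau z$. For complex $\tau$ near $[0,1)$ we have $\p f_\tau/\p\bar\tau=\dbar\sum\bar z_jf_j(\tau z)$, so $\nu(f_\tau)$ is holomorphic. It vanishes for small $\tau$ by the Dolbeault lemma. Hence $\nu(f)=\lim_{\tau\uparrow1}\nu(f_\tau)=0$.
\end{proof}

As in \cite{Sha85b}, we pass from $\dbar$ to $\dbar_b$ by means of the jump formula.

\begin{proof}[Proof of Theorem \ref{thm:main3}]
By Bochner's extension theorem, the kernel of $\dbar_b$ consists of the traces of $A^\infty(\Omega)$. If the range is closed, then for some $\ell$,
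\begin{equation}\label{eq:b}
 \inf_{h\in A^\infty(\Omega)}\sup_{\p\Omega}|u-h|\leq C\norm{\dbar_bu}_{C^\ell(\p\Omega)}.
\end{equation}
For $u\in C^\infty(\overline\Omega)$ we have $|\Delta(u-h)|\leq C\norm{\dbar u}_1$. Thus \eqref{eq:b} implies \eqref{eq:weak}, and there are no hidden points. Suppose that the Levi form is negative definite at $p$. Apply \eqref{eq:b} to the functions \eqref{eq:peak} formed for the exterior of $\Omega$. We obtain a bounded sequence $h_k\in A^\infty(\Omega)$ with $h_k(p)\to1$ and $h_k\to0$ on $\p\Omega\setminus\{p\}$. Hence $h_k\to0$ locally uniformly in $\Omega$. But $p$ is the center of a closed analytic disc that otherwise lies in $\Omega$, and this contradicts the maximum principle.

Conversely, assume both conditions. Let $u\in C^\infty(\p\Omega)$, and let $u^+$ and $u^-$ be the restrictions of its Bochner-Martinelli transform to $\Omega$ and to $\C^n\setminus\overline\Omega$. These are harmonic and smooth up to the boundary, $u^+-u^-=u$ on $\p\Omega$, and $u^-\to0$ at infinity. By Koppelman's formula, the coefficients of $\dbar u^\pm$ are sums of first derivatives of single layer potentials, with densities formed from the coefficients of $\dbar_bu$. Writing $\eps_j=\norm{\dbar_bu}_{C^j(\p\Omega)}$, we therefore have
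\[
 \norm{\dbar u^\pm}_{C^j}\leq C_j\eps_{j+1},\qquad|\dbar u^-(z)|\leq C\eps_0|z|^{1-2n}\ \text{ for }|z|\geq R,
\]
where $R$ is large and fixed. By Theorem \ref{thm:main2}, the distance in $C^k(\overline\Omega)$ from $u^+$ to $A^\infty(\Omega)$ is at most $C_k\eps_{k+\ell+1}$.

It remains to show that $u^-$ is small. For $|z|\geq R$, the Cauchy-Pompeiu formula on a complex line through $z$ orthogonal to $z$ gives $|u^-(z)|\leq C\eps_0$. Since $u^-$ is harmonic, all its derivatives are $O(\eps_0)$ on $\{|z|=2R\}$. For $|I|\leq k$, real $t$, and $\eps>\eps_{k+2}$, the function $\re(e^{it}\p^Iu^-)+C\eps|z|^2$ is strictly plurisubharmonic on $\{|z|\leq2R\}\setminus\Omega$. If it attained its maximum on $\p\Omega$, the second derivative test would make the Levi form negative definite at that point. So the maximum is attained on $\{|z|=2R\}$. Hence $\norm{u^-}_{C^k(\p\Omega)}\leq C_k\eps_{k+2}$. We have proved the analogue of \eqref{eq:strong} for $\dbar_b$, so its range is closed.
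\end{proof}

\section{Examples}
A domain with connected boundary that satisfies weak $Z(1)$ is pseudoconvex (see Section 2 of \cite{HaRa15}). We show that our results reach beyond this case, and that both outcomes occur among arbitrarily small dents in one convex domain.

Let $n\geq3$ and write $z=(z',z'')\in\C^2\times\C^{n-2}$. Let $\chi\geq0$ be smooth, convex, and unbounded on $[0,\infty)$, with $\chi=0$ on $[0,2]$. For smooth $\theta\geq0$ vanishing on $[1,\infty)$, put
\[
 \Omega_\theta=\{z:\chi(|z'|^2)+\theta(|z'|^2)+|z''|^2<1\}.
\]
Then $D=\Omega_0$ is convex and contains $\Omega_\theta$.

\begin{prop}
\begin{enumerate}
\item Suppose that $\theta'<0$ on $[0,1)$ and $\theta(0)\neq1$. Then $\p\Omega_\theta$ is smooth, connected, and not pseudoconvex, and $\dbar$ has closed range on $C^\infty(\overline{\Omega_\theta})$. If $\theta(0)>1$, the range has infinite codimension in the $\dbar$-closed forms. If $n\geq4$, then $\dbar_b$ has closed range on $C^\infty(\p\Omega_\theta)$.
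\item Suppose that $\theta<1$, $\theta(0)>0$, and $\theta'(0)>0$. Then $\dbar$ does not have closed range on $C^\infty(\overline{\Omega_\theta})$ or on $L^2(\Omega_\theta)$.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases, $\Omega_\theta$ is a domain with smooth connected boundary. It contains $\{1<|z'|^2<2,\ |z''|<1\}$, so Hartogs' theorem in $z'$ shows that its envelope of holomorphy is $D$.

In case (1), consider a boundary point with $|z'|<1$. A unit vector in $\C^2\times\{0\}$ orthogonal to $z'$ is complex tangential there, and the Levi form takes the value $\theta'(|z'|^2)<0$ on it. At all other boundary points, $\p\Omega_\theta$ and $\p D$ agree to infinite order. Thus $S(\Omega_\theta)=S(D)$, and Theorem \ref{thm:main1} applies. If $\theta(0)>1$, then $\overline{\Omega_\theta}$ misses $\{z'=0\}$. For each polynomial $P\neq0$, the form $P(z'')|z'|^{-4}(\bar z_1d\bar z_2-\bar z_2d\bar z_1)$ is then smooth and $\dbar$-closed. It is not exact, as we see by integrating it against $dz_1\wedge dz_2$ over the spheres $\{|z'|^2=\frac32\}\times\{z''\}$. If $n\geq4$, a unit vector in $\{0\}\times\C^{n-2}$ orthogonal to $z''$ is a positive Levi direction, so Theorem \ref{thm:main3} applies.

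In case (2), the boundary points with $z'=0$ are strictly pseudoconvex and lie in $D$. They are hidden, and we conclude by Proposition \ref{prop:necessary}.
\end{proof}

\end{document}
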